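\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\bigskip}
\newcommand{\U}{{\rm U}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ann}{{\rm ann}}
\newcommand{\N}{{\mathbb N}}

\title{Noetherian semigroup algebras: structure, finite presentations and reduction to groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Right Noetherian semigroup algebras $K[S]$ are described in terms of group algebras, with no assumption on growth, gradings, polynomial identities or an ambient group. If $S$ is a cancellative monoid, then $K[S]$ is right Noetherian if and only if $S$ satisfies the ascending chain condition on right congruences and the group algebra of its unit group is Noetherian. In this case $K[S]$ is also left Noetherian, and the group of quotients of $S$ is abelian-by-finite modulo a normal subgroup of units. For arbitrary monoids we obtain a structure theorem and a criterion with one additional condition, which necessarily depends on the field. As applications, we show that a right Noetherian $K[S]$ is finitely presented if and only if the maximal subgroups of $S$ are finitely presented, and that $S$ is cancellative whenever $K[S]$ is a prime Noetherian maximal order.
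\end{abstract}

An algebra over a field $K$ whose defining relations equate words in the generators is the semigroup algebra $K[S]$ of a monoid $S$. Affine toric algebras, group algebras and the algebras attached to set-theoretic solutions of the Yang-Baxter equation are of this kind. Goffa, Jespers and Okni\'nski \cite{GJO} point to two general problems: to determine when $K[S]$ is Noetherian, and when it is a prime Noetherian maximal order. The first contains the old question whether a group with a Noetherian group algebra is polycyclic-by-finite. We do not answer that question. Our purpose is to determine what happens for monoids, taking Noetherian group algebras as given.

For commutative $S$, the theorems of Budach and R\'edei say that $K[S]$ is Noetherian exactly when $S$ is finitely generated, and that $S$ is then finitely presented. The main noncommutative result is due to Jespers and Okni\'nski \cite{JO1,JO2}. Combined with a theorem of Chin and Quinn, it reads as follows (see the introduction of \cite{GJO}). For a submonoid $S$ of a polycyclic-by-finite group, $K[S]$ is right Noetherian if and only if $S$ satisfies the ascending chain condition on right ideals, if and only if $S$ has a group of quotients $G=SS^{-1}$ with normal subgroups $F\subseteq N$ such that
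\begin{equation}\label{JO}
\begin{array}{c}
F\mbox{ has finite index in the unit group }\U(S),\quad G/N\mbox{ is finite},\\
N/F\mbox{ is abelian},\quad (S\cap N)/F\mbox{ is finitely generated}.
\end{array}
\end{equation}
In this case $K[S]$ is a finitely generated left and right $K[S\cap N]$-module. Maximal orders among these algebras are studied in \cite{GJO,GJO2}.

Outside polycyclic-by-finite groups, structural results have relied on additional hypotheses; see \cite{JObook}. For instance, Gateva-Ivanova, Jespers and Okni\'nski \cite{GIJO} showed that a right Noetherian $K[S]$ satisfies a polynomial identity if it has finite Gelfand-Kirillov dimension and homogeneous defining relations. Okni\'nski's sufficient condition for the Noetherian property \cite[Theorem~3.3]{Osearch} assumes finite Gelfand-Kirillov dimension and an ideal chain of a special type. The ascending chain condition on right congruences has been studied in its own right, especially in connection with finite generation \cite{Hotzel,MR,BGMR}.

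In this paper we prove the following.
\begin{enumerate}
\item For a cancellative monoid $S$, the algebra $K[S]$ is right Noetherian if and only if it is left Noetherian, if and only if $S$ satisfies the ascending chain condition on right congruences and $K[\U(S)]$ is Noetherian. The description (\ref{JO}) holds for all such monoids (Theorem~\ref{canc}).
\item Any monoid with this chain condition has finitely many prime ideals. Modulo a nilpotent ideal, its algebra embeds in a finite product of matrix rings over group algebras, and the groups are built from subgroups of $S$ and abelian-by-finite groups (Theorem~\ref{structure}). This leads to a criterion for an arbitrary $K[S]$ to be right Noetherian (Theorem~\ref{criterion}).
\item If $K[S]$ is right Noetherian, then $S$ is finitely presented if and only if its maximal subgroups are (Theorem~\ref{fp}). Finitely generated Noetherian algebras in general need not be finitely presented \cite{RS}.
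\item If $K[S]$ is a prime Noetherian maximal order, then $S$ is cancellative (Theorem~\ref{maxorder}). Consequently, among all monoids with a finite unit group, the maximal orders described in \cite{GJO} are the only ones.
\end{enumerate}
The main tool is Theorem~\ref{height}, which uses only chain conditions to write a left cancellative monoid as a product of finitely many cyclic submonoids and its unit group. It is proved in the first section and applied to cancellative monoids in the second. The next four sections treat arbitrary monoids. In the last section, two examples show the role of the conditions in our criteria.

Acts are right acts, $\N$ is the additive monoid of nonnegative integers, and $\langle Y\rangle$ is the submonoid generated by $Y$. We abbreviate the ascending chain condition to acc. A monoid is {\em right Noetherian} if it has acc on right congruences. This holds when $K[S]$ is right Noetherian, and it implies acc on right ideals. For a group it means acc on subgroups, and we then call the group Noetherian. A {\em section} of a group is a quotient of a subgroup. The class of groups with Noetherian group algebra over $K$ is closed under sections, and it contains $G$ if it contains a normal subgroup $F$ with $G/F$ polycyclic-by-finite \cite[1.5.12]{McR}.

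\section{Left cancellative monoids}

Let $T$ be a left cancellative monoid with acc on right ideals, and put $U=\U(T)$. Write $s\leq t$ if $t\in sT$. Elements with a one-sided inverse are units, and $st\leq s$ only if $t\in U$. Every infinite sequence in $T$ has terms $t_i\leq t_j$ with $i<j$. Applying this to the sequence $s^it$, we get
\begin{equation}\label{jump}
\mbox{for all }s,t\in T\mbox{ there is }k\geq1\mbox{ with }s^kt\in tT.
\end{equation}
In particular, any two elements have a common upper bound. If $u\in U$, then $utT$ is not properly contained in $tT$, since otherwise the right ideals $u^{-i}tT$ would increase strictly. So the right ideals $utT$, $u\in U$, form an antichain, and
\begin{equation}\label{cosets}
UtU\mbox{ is a finite union of cosets }t'U.
\end{equation}

A submonoid $L$ is {\em saturated} if $s,st\in L$ implies $t\in L$. Its preorder is then induced from $T$, so it has acc on right ideals and $\U(L)=U\cap L$. We call $T$ {\em layered} if there are submonoids $U=T_0\subseteq T_1\subseteq\cdots\subseteq T_m=T$ and homomorphisms $\ell_i:T_i\to\N$ with $\ell_i^{-1}(0)=T_{i-1}$. The $T_i$ are then saturated, and every saturated submonoid is layered.

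\begin{lemma}\label{fg}
If $T$ is layered, then $T=\langle Y\rangle U$ for a finite set $Y$.
\end{lemma}
\begin{proof}
Let $Y$ contain generators of the right ideal $T_i\setminus T_{i-1}$ of $T_i$, for each $i$. Induction on $i$ and on $\ell_i$ shows that $Y\cup U$ generates $T$. By (\ref{cosets}) we can enlarge $Y$ so that $UY\subseteq YU$.
\end{proof}

A {\em lower set} is the complement of a (possibly empty) right ideal. Lower sets satisfy the descending chain condition, so each has an ordinal {\em rank}
$$o(Z)=\sup\{o(Z')+1\mid Z'\subsetneq Z\mbox{ a lower set}\}.$$
A lower set is {\em directed} if it is nonempty and contains an upper bound for any two of its elements. If $s,t\in Z$ have no upper bound in $Z$, then $Z=(Z\setminus sT)\cup(Z\setminus tT)$. Hence every lower set is a finite union of directed ones.

In this section $t^{-1}Z$ denotes $\{x\in T\mid tx\in Z\}$. A {\em translate} of a directed lower set $D$ is a set $d^{-1}D$ with $d\in D$. It is again a directed lower set, and the map $Z\mapsto(D\setminus dT)\cup dZ$ shows that $o(d^{-1}D)\leq o(D)$. The set
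$$L_D=\{t\in T\mid t^{-1}D=D\}$$
is a saturated submonoid contained in $D$. We call $D$ {\em periodic} if $L_D$ is cofinal in $D$.

\begin{lemma}\label{periodic}
If $T$ is layered, then every directed lower set has a periodic translate.
\end{lemma}
\begin{proof}
Call a counterexample bad, and suppose that bad sets exist. Translates of bad sets are bad. Consider finite families $\mathcal F$ of directed lower sets such that every bad set has a translate contained in a member of $\mathcal F$. One such family is $\{T\}$. Choose $\mathcal F$ so that the largest rank $\alpha$ of a member is minimal and, subject to this, so is the number of members of rank $\alpha$. Let $E\in\mathcal F$ have rank $\alpha$. Then $E$ cannot be replaced by finitely many lower sets of smaller rank.

For $e\in E$, a bad set contained in $E$ either lies in $E\setminus eT$ or has a translate contained in $e^{-1}E$. Hence all translates of $E$ have rank $\alpha$.

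Suppose $E$ is bad. Then every translate of $E$ has a translate contained in a member of $\mathcal F$, and this inclusion is an equality by the maximality of $\alpha$. As $E$ is directed and $\mathcal F$ is finite, there is $E'\in\mathcal F$ such that the elements $d$ with $d^{-1}E=E'$ are cofinal in $E$. Fix such a $d$. For $x\in E'$ we have $dx\in E$, so $(dxt)^{-1}E=E'$ for some $t$. This says that $xt\in L_{E'}$. Thus $E'$ is periodic, a contradiction.

So $E$ has a periodic translate $E'=e^{-1}E$. By Lemma~\ref{fg} there is a finite set $Y\subseteq L_{E'}$ with $\langle Y\rangle$ cofinal in $E'$. Let $D\subseteq E'$ be bad. Then $D\neq E'$, so $D$ does not contain $\langle Y\rangle$. Since $1\in D$, there are $w\in\langle Y\rangle\cap D$ and $y\in Y$ with $wy\notin D$. Hence $w^{-1}D\subseteq E'\setminus yT$. We can therefore replace $E$ by $E\setminus eT$ and the sets $E'\setminus yT$, $y\in Y$. All of these have rank less than $\alpha$, a contradiction.
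\end{proof}

\begin{theorem}\label{height}
Let $T$ be a layered left cancellative monoid with acc on right ideals. The following properties hold.
\begin{enumerate}
\item $T=\langle t_1\rangle\cdots\langle t_r\rangle U$ for some nonunits $t_1,\ldots,t_r$, $r\geq0$.
\item Every nonempty right ideal of $T$ contains a nonempty ideal.
\item There is $h\in T$ whose powers are cofinal in $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a subset {\em thin} if it is contained in a product as in the first assertion. Finite unions of thin sets are thin. If $Z$ is thin then so is $dZ$, for every $d\in T$; when $d$ is a unit, conjugate the $t_i$.

If $Z$ is thin and $I$ is a right ideal, then there are only finitely many sets $z^{-1}I$, $z\in Z$. Since $(xy)^{-1}I=y^{-1}(x^{-1}I)$, it suffices to check this for $Z=U$ and for $Z=\langle t\rangle$. As $I$ is finitely generated, the first case follows from (\ref{cosets}). In the second, (\ref{jump}) gives $t^kI\subseteq I$ for some $k\geq1$, and the ascending chain of right ideals $(t^{ki})^{-1}I$ stabilizes.

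We claim that if $E$ is periodic and its proper lower subsets are thin, then $L=L_E$ has the second and third properties and $E$ is thin. Let $y\in L$. Since $L\subseteq(E\setminus yT)\cup yT$, there are finitely many sets $x^{-1}(yT)$ with $x\in L$. Hence
$$J=\{v\in L\mid Lv\subseteq yL\}=\bigcap_{x\in L}\left(L\cap x^{-1}(yT)\right)$$
is a finite intersection of nonempty right ideals of $L$. So it is a nonempty ideal of $L$ contained in $yL$. Now write $L=\langle Y\rangle\U(L)$ with $Y$ finite, and take for $y$ an upper bound of $Y$ in $L$. Then $J^k\subseteq y'LJ^{k-1}=y'J^{k-1}$ for each $y'\in Y$, where $J^0=L$. So $J^k\subseteq wL$ for every word $w$ of length $k$ in $Y$. Thus the powers of any $h\in J$ are cofinal in $L$, and hence in $E$. If $h$ is a unit, then $E=U$. Otherwise $e\leq h^k$ excludes $h^{k+1}\leq e$, so every $e\in E$ is of the form $h^je'$ with $e'\notin hT$. Here $e'\in(h^j)^{-1}E=E$. So $E\subseteq\langle h\rangle(E\setminus hT)$, and the claim follows.

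We now show by induction on rank that every lower set $D$ is thin. We may assume that $D$ is directed. Let $E=d^{-1}D$ be a periodic translate. Since $o(E)\leq o(D)$, the claim shows that $E$ is thin. Hence so is $D=(D\setminus dT)\cup dE$. In particular $T$ is thin, and the claim for $E=T$ gives the remaining assertions.
\end{proof}

The next lemma supplies layered monoids. Its proof uses the analogue for acts of Gulliksen's ordinal length of a Noetherian module \cite{Gul}.

\begin{lemma}\label{layered}
Let $M$ be a cyclic act over a monoid $S$, with acc on subacts, and let $T$ be its monoid of injective endomorphisms. Then $T$ is left cancellative and has acc on right ideals. It is layered if $M$ has acc on congruences, or if $T$ embeds in a Noetherian group.
\end{lemma}
\begin{proof}
The first statement holds because $\varphi\leq\psi$ if and only if $\psi M\subseteq\varphi M$. For subacts $N\subseteq N'$ define the ordinal
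$$|N':N|=\sup\{|N':N''|+1\mid N\subsetneq N''\subseteq N'\}.$$
With $\oplus$ denoting the natural sum of ordinals, we have
$$|M:N'|+|N':N|\leq|M:N|\leq|M:N'|\oplus|N':N|.$$
The first inequality follows by induction on $|N':N|$. The second holds because $Z\mapsto(Z\cup N',Z\cap N')$ is strictly increasing. So, for $\varphi\in T$,
\begin{equation}\label{length}
|M:\varphi M|+|M:N|\leq|M:\varphi N|\leq|M:\varphi M|\oplus|M:N|.
\end{equation}
For an ordinal $\beta$ let $T_\beta=\{\varphi\mid |M:\varphi M|<\omega^\beta\}$. By (\ref{length}), $\varphi\psi\in T_\beta$ if and only if $\varphi,\psi\in T_\beta$. Moreover, the coefficient of $\omega^\beta$ in $|M:\varphi M|$ defines a homomorphism $T_{\beta+1}\to\N$ that vanishes exactly on $T_\beta$. The chain $(T_\beta)$ starts at $\U(T)$, is continuous at limit ordinals, and exhausts $T$. It remains to see that it has finitely many distinct terms.

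Let $M=aS$, and let $\rho_\beta$ be the equivalence on $M$ generated by the pairs $(x,\varphi x)$ with $x\in M$, $\varphi\in T_\beta$. It is a congruence. By (\ref{length}), the condition $|M:xS|<\omega^\beta$ depends only on the $\rho_\beta$-class of $x$. So $(a,\varphi a)\in\rho_\beta$ if and only if $\varphi\in T_\beta$. This settles the first case. In the second case $T_\beta$ generates the subgroup $T_\beta T_\beta^{-1}$, whose intersection with $T$ is $T_\beta$, and we use acc on subgroups.
\end{proof}

\section{Cancellative monoids}

By (\ref{jump}), a cancellative monoid $T$ with acc on right ideals has a group of quotients $TT^{-1}$. Theorem~\ref{height} controls the cosets of the unit group. To apply a growth argument, we must show that a subgroup of finite index in the unit group is normal. The method is modelled on Willis' tidying procedure \cite{Willis}, in the graph-theoretic form due to M\"oller \cite{Moller}.

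\begin{lemma}\label{onelayer}
Let $T$ be a submonoid of a Noetherian group $G=TT^{-1}$, with acc on right ideals. Suppose that $\ell:T\to\N$ is a homomorphism with $\ell^{-1}(0)=U=\U(T)$. Then $G$ has a normal subgroup $F$, of finite index in $U$, such that $G/F$ is nilpotent-by-finite.
\end{lemma}
\begin{proof}
By Theorem~\ref{height} there is $r$ such that at most $(k+1)^r$ cosets $xU\subseteq T$ have $\ell(x)\leq k$. For $x\in T$ put
$$f(x)=|UxU/U|=[U:U\cap xUx^{-1}].$$
Then $f(x)\leq(\ell(x)+1)^r$ and $f(xy)\leq f(x)f(y)$.

Fix $t\in T$. We show that $f$ is bounded on $\langle t\rangle$. The groups $V_j=\bigcap_{i=0}^jt^iUt^{-i}$ have finite index in $U$, and $V_{j+1}=V_j\cap tV_jt^{-1}$. Hence
$$[V_{j+1}:V_{j+2}]\leq[tV_jt^{-1}:tV_{j+1}t^{-1}]=[V_j:V_{j+1}].$$
Choose $j$ from which on these indices have a constant value $c$, and put $V=V_j$. Consider the directed graph on $G/V$ with edges $(gV,gtV)$, $g\in G$. Every vertex has out-degree $c$, so there are $c^k$ paths of length $k$ starting at $V$. The stabilizer of the path $(V,tV,\ldots,t^kV)$ is $V_{j+k}$, which has index $c^k$ in $V$. So $V$ is transitive on these paths, and their endpoints form the set $\Omega_k=Vt^kV/V$. Its cardinality $w_k$ satisfies
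$$[U:V]^{-1}f(t^k)\leq w_k\leq[U:V]f(t^k).$$
Each vertex of $\Omega_{k+1}$ receives the same number $e_k$ of edges from $\Omega_k$, and $cw_k=e_kw_{k+1}$. From $t\Omega_k\subseteq\Omega_{k+1}$ we get $w_k\leq w_{k+1}$ and $e_k\leq e_{k+1}$. Thus $e_k\leq c$, and the ratio $w_{k+1}/w_k$ is eventually constant. Since $w_k$ is polynomially bounded, this constant is $1$. So $f(t^k)$ is bounded.

By Theorem~\ref{height}, $f$ is now bounded on $T$. The finitely generated group $U$ has finitely many subgroups of each index, so $F=\bigcap_{x\in T}xUx^{-1}$ has finite index in $U$. For $x\in T$ we have $F\subseteq xFx^{-1}\subseteq x^2Fx^{-2}\subseteq\cdots$, and hence $F=xFx^{-1}$. So $F$ is normal in $G$. By Lemma~\ref{fg} and the first sentence of the proof, $T/F$ is a finitely generated cancellative monoid of polynomial growth. By Grigorchuk's theorem \cite{Gri}, the group of quotients of such a monoid is nilpotent-by-finite.
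\end{proof}

\begin{proposition}\label{noethgroup}
Let $S$ be a submonoid of a Noetherian group, with acc on right ideals. Then $G=SS^{-1}$ has normal subgroups $F\subseteq N$ satisfying {\rm(\ref{JO})}.
\end{proposition}
\begin{proof}
It suffices to find a normal subgroup $F_0$ of $G$ with $F_0\subseteq S$ and $G/F_0$ polycyclic-by-finite, for then the theorem of Jespers and Okni\'nski applies to $S/F_0$. By Lemma~\ref{layered} with $M=S$, the monoid $S$ is layered, say by $S_0\subseteq\cdots\subseteq S_m$. We use induction on $m$. If $m=0$, take $F_0=G$.

Put $S'=S_{m-1}$ and $G'=S'S'^{-1}$, and extend $\ell_m$ to $\ell:G\to{\mathbb Z}$. The set $S\cap\ell^{-1}(k)$ generates a finitely generated right ideal, so it is a finite union of sets $yS'$. Left multiplication by an element of $S'$ maps the finite set of corresponding cosets $yG'$ injectively to itself. Therefore $G'$ permutes these cosets, and $G'S\subseteq SG'$. Thus $SG'$ is a monoid, on which $\ell$ is nonnegative and vanishes exactly on the unit group $G'$. Its right ideals are generated by their intersections with $S$, so they satisfy acc. Lemma~\ref{onelayer} yields a normal subgroup $H$ of $G$, of finite index in $G'$, with $G/H$ polycyclic-by-finite.

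By induction, $G'$ has a normal subgroup $F'\subseteq S'$ with $G'/F'$ polycyclic-by-finite. Being finitely generated, $H$ has a characteristic subgroup $H_1$ of finite index whose image in $G'/F'$ is solvable. Let $F_0$ be a term of the derived series of $H_1$ contained in $F'$. It is normal in $G$, and $H_1/F_0$ is solvable and Noetherian, hence polycyclic. So $G/F_0$ is polycyclic-by-finite.
\end{proof}

\begin{theorem}\label{canc}
Let $S$ be a cancellative monoid and $K$ a field. The following conditions are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $K[S]$ is right Noetherian.
\item[{\rm(b)}] $K[S]$ is left Noetherian.
\item[{\rm(c)}] $S$ has acc on right congruences and $K[\U(S)]$ is Noetherian.
\item[{\rm(d)}] $S$ has acc on right ideals and $K[SS^{-1}]$ is Noetherian.
\item[{\rm(e)}] $S$ has a group of quotients $G=SS^{-1}$ with normal subgroups $F\subseteq N$ satisfying {\rm(\ref{JO})}, and $K[F]$ is Noetherian.
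\end{enumerate}
\end{theorem}
\begin{proof}
The nonunits of $S$ span an ideal of $K[S]$, so (a) implies (c). Assume (c). A subgroup $H$ of $G=SS^{-1}$ is determined by the right congruence $\{(s,t)\mid st^{-1}\in H\}$, so $G$ is Noetherian. The same conclusion follows from (d). By Proposition~\ref{noethgroup}, each of (c) and (d) implies (e).

Assume (e). With $k=[G:N]$ we have $st^{-1}=(st^{k-1})t^{-k}$, so $S\cap N$ generates the group $N$. Hence $G/F$ is finitely generated and abelian-by-finite, and $K[G]$ is Noetherian. The algebra $K[S\cap N]$ is obtained from $K[F]$ by adjoining finitely many elements of $N$. As $N/F$ is abelian, each of them normalizes the algebra obtained before it. So $K[S\cap N]$ is left and right Noetherian \cite[1.2.10]{McR}. By the theorem of Jespers and Okni\'nski for $S/F$, the algebra $K[S]$ is a finitely generated left and right $K[S\cap N]$-module. This gives (a), (b) and (d). We have shown that (a) implies (b), and the converse follows by symmetry.
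\end{proof}

\section{Prime ideals}\label{secprime}

In Sections~\ref{secprime}--\ref{secfp}, $S$ is a monoid with zero and $K_0[S]$ is its contracted algebra, in which the zeros of $S$ and of the algebra are identified. This is no restriction. If $S^0$ is obtained by adjoining a zero to a monoid $S$, then $K[S]=K_0[S^0]$, and $S^0$ is right Noetherian exactly when $S$ is. We call $S\neq0$ {\em prime} if $xSy\neq0$ for all nonzero $x,y$. An ideal $P$ is prime if the Rees quotient $S/P$ is prime.

Until Theorem~\ref{structure}, assume that $S$ is prime and right Noetherian. We construct a matrix representation of $S$ by a method in the spirit of Goldie's theorem. For prime quotients of submonoids of polycyclic-by-finite groups, such representations are due to Okni\'nski; see \cite[Theorem~4.5.2]{JObook}.

For $x\in S$ consider the right congruence $r(x)=\{(u,v)\mid xu=xv\}$. Choose $a\neq0$ with $r(a)$ maximal, and put
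$$M=aS,\qquad L=\{b\in S\mid r(b)=r(a)\}.$$
For $b\in L$ the map $\hat b:au\mapsto bu$ is an isomorphism from $M$ onto $bS$, and every nonzero homomorphism $M\to S$ is of this form. Also $SL\subseteq L\cup\{0\}$. So left multiplication by an element of $S$ is either zero or injective on $bS$.

Let $T$ be the monoid of nonzero endomorphisms of $M$. By Lemma~\ref{layered}, Theorem~\ref{height} applies to $T$. If $0\neq x\in M$, then some $xsa$ is nonzero and hence lies in $M\cap L$. So every nonzero subact of $M$ contains $\varphi M$ for some $\varphi\in T$. By (\ref{jump}), any two nonzero subacts of $M$ have nonzero intersection.

\begin{lemma}\label{bounded}
Every nonzero subact $N$ of $M$ contains $MJ$ for some nonzero ideal $J$ of $S$.
\end{lemma}
\begin{proof}
By Theorem~\ref{height} there is $\psi\in T$ with $T\psi M\subseteq N$. The set $J=\bigcup_{b\in L}\hat b\psi M$ is a nonzero ideal. For $x\in M$ and $b\in L$, the map $y\mapsto x\hat b(y)$ is zero or belongs to $T$. So $MJ\subseteq N$.
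\end{proof}

Consider injective homomorphisms $f$ from nonzero subacts of $M$ to $S$. Two of them have the same {\em germ} $[f]$ if they agree on a nonzero subact. The germs of maps with values in $M$ form a group $G$ under composition. Let $C$ be the image of $T$ in $G$. Restricting to a subact $\varphi M$, we see that every germ has the form $[\hat b]c^{-1}$ with $b\in L$, $c\in C$. In particular $G=CC^{-1}$.

The group $G$ acts freely on the right on the set $\Gamma$ of all germs, and $[\hat b]$, $[\hat b']$ are in the same orbit exactly when $bS\cap b'S\neq0$. By acc on right ideals there are finitely many orbits. Since $bSa\neq0$, they have representatives $[\hat b_1],\ldots,[\hat b_n]$ with $b_i=s_ia$ and $s_1=1$. Put
$$X=b_1S\cup\cdots\cup b_nS=s_1M\cup\cdots\cup s_nM.$$
Distinct terms of this union meet in $0$. Left multiplication gives an action of $S$ on $\Gamma\cup\{0\}$ that commutes with $G$. The free $K[G]$-module spanned by $\Gamma$ therefore yields a homomorphism
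$$\pi:K_0[S]\longrightarrow B=M_n(K[G]).$$
For $s\in S$, the matrix $\pi(s)$ has entries in $G\cup\{0\}$, with at most one nonzero entry in each column. For $y\in M$, the nonzero entries of $\pi(y)$ lie in the first row and belong to $C$. With $e_{ij}$ denoting the matrix units,
\begin{equation}\label{rows}
\pi(s_i\varphi(y))=[\varphi]\,e_{i1}\pi(y)\qquad(\varphi\in T,\ y\in M).
\end{equation}
Hence $\Lambda=\pi(K_0[X])$ is a left ideal of $M_n(K[C])$.

\begin{proposition}\label{rep}
The following properties hold.
\begin{enumerate}
\item $\pi(s)\neq0$ for $0\neq s\in S$, and $\pi(J)B=B$ for every nonzero ideal $J$.
\item $G$ is Noetherian and $C$ has acc on right ideals.
\item There is a nonzero ideal $J_0$ such that $bu=b'u$ whenever $u\in J_0$ and $[\hat b]=[\hat b']$. Moreover, $(\ker\pi)J=0$ for some nonzero ideal $J$.
\item For $c\in C$ there is a nonzero ideal $J\subseteq X$ with $\pi(J)\subseteq c\Lambda$. For $\beta\in B$ there is a nonzero ideal $J$ with $\beta\pi(J)\subseteq\Lambda$.
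\end{enumerate}
\end{proposition}
\begin{proof}
1. If $s\neq0$ then $sSa\neq0$, so $s$ does not annihilate $\Gamma$. If $0\neq x\in b_iJ$, then $\pi(x)$ is concentrated in row $i$, and $e_{ii}\in\pi(x)B$.

2. The monoid $C$ is a homomorphic image of $T$. For a subgroup $H$ of $G$, the condition $\pi(x)\in H\pi(y)$ defines a congruence on $M$. By (\ref{rows}) it contains $(\varphi(a),\psi(a))$ if and only if $[\varphi][\psi]^{-1}\in H$. So it determines $H$.

3. For nonzero ideals $J$, the right congruences
$$\sigma_J=\{(x,y)\mid xu=yu\mbox{ for all }u\in J\}$$
form an upward directed family. Let $\sigma_{J_0}$ be its largest member. If $[\hat b]=[\hat b']$, then $\hat b$ and $\hat b'$ agree on some $MJ$, by Lemma~\ref{bounded}. So $(b,b')\in\sigma_J\subseteq\sigma_{J_0}$. If $\alpha\in\ker\pi$ and $b\in L$, then $\alpha b$ is a linear combination of elements of $L$ in which the coefficients of the elements with any given germ add up to zero. Hence $\alpha LJ_0=0$, and $LJ_0$ is a nonzero ideal.

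4. Let $c=[\varphi]$ and $X'=\bigcup_is_i\varphi M$. The ideal $LS$ is generated as a right ideal by finitely many $b\in L$. For each of them $\hat b^{-1}(X')$ is a nonzero subact of $M$. By Lemma~\ref{bounded}, these subacts all contain $MJ'$ for a nonzero ideal $J'$. Then $J=LSJ'\subseteq X'$, and $\pi(J)\subseteq c\Lambda$ by (\ref{rows}). For the last statement choose $c$ with $\beta c\in M_n(K[C])$.
\end{proof}

We need two more lemmas to relate $G$ to the subgroups of $S$.

\begin{lemma}\label{groupcase}
If $T$ is a group, then $M$ is a minimal nonzero right ideal, $M=eS$ for an idempotent $e$ with $r(e)$ maximal, and $G$ is isomorphic to the maximal subgroup $eSe\setminus\{0\}$.
\end{lemma}
\begin{proof}
Every nonzero subact contains some $\varphi M=M$. So $M$ is minimal and $G=T$. Choose $x\in M$ with $xa\neq0$. Left multiplication by $x$ is an automorphism of $M$, so $xe=x$ for some $e\in M$, and then $e^2=e\neq0$. Thus $M=eS$, with endomorphism monoid $eSe$. Since all nonzero homomorphisms $M\to S$ are injective, $r(e)$ is maximal.
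\end{proof}

\begin{lemma}\label{section}
Let $Y\neq0$ be an $S$-act with zero whose only nonzero subact is $Y$. If $YJ\neq0$ for every nonzero ideal $J$, then $\Aut(Y)$ is a section of $G$.
\end{lemma}
\begin{proof}
Choose $y\in Y$ with $ya\neq0$, and define $f:M\to Y$ by $f(x)=yx$. Then $f$ is onto. By Lemma~\ref{bounded}, it maps every nonzero subact onto $Y$. Let $T'$ consist of the $\varphi\in T$ such that $f\varphi=\alpha f$ for some $\alpha\in\Aut(Y)$. This is a saturated submonoid, and $\varphi\mapsto\alpha$ is a homomorphism. It is onto: given $\alpha$, write $\alpha(y)=yx$ with $x\in M$ and let $\varphi$ be left multiplication by $x$. Also, $\alpha$ depends only on the germ of $\varphi$. The image of $T'$ in $G$ is right Ore by (\ref{jump}), so the homomorphism extends to the subgroup it generates.
\end{proof}

Now let $S$ be any right Noetherian monoid with zero. For each prime ideal $P$, fix a representation of $S/P$ as above. Denote its group by $G_P$ and the resulting homomorphism by $\pi_P:K_0[S]\to M_{n_P}(K[G_P])$. Recall that an $\mathcal R$-class is the set of generators of a principal right ideal.

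\begin{theorem}\label{structure}
Let $S$ be a right Noetherian monoid with zero. The following properties hold.
\begin{enumerate}
\item $S$ has finitely many prime ideals.
\item The ideal $\bigcap_P\ker\pi_P$ of $K_0[S]$ is nilpotent.
\item Each $G_P$ has a normal subgroup $F_P$ that acts freely on an $\mathcal R$-class of $S$, with $G_P/F_P$ finitely generated and abelian-by-finite. Either $G_P$ is isomorphic to a maximal subgroup of $S$, or $F_P$ is a section of $G_Q$ for a prime $Q\supsetneq P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\mathfrak n=\bigcap_P\ker\pi_P$. By Noetherian induction we may assume that the first two assertions hold for all proper Rees quotients. In particular, $K_0[J]$ contains a power of $\mathfrak n$ for every nonzero ideal $J$. If $IJ=0$ for nonzero ideals $I,J$, then every prime contains $I$ or $J$, and both assertions follow.

Suppose $S$ is prime. Then $\mathfrak n$ is nilpotent by Proposition~\ref{rep}(3). Let $h\in T$ have cofinal powers, and choose a nonzero ideal $J$ with $MJ\subseteq hM$. Then $MJ^k\subseteq h^kM$ for all $k$. If $Q$ is a nonzero prime, then $MQ$ contains some $h^kM$, so $aSJ^k\subseteq Q$. Hence $Q$ contains $SaS$ or $J$, and the first assertion follows.

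For the third we may assume that $P=0$. By Proposition~\ref{rep}(3), the action of $T$ on $M'=aJ_0$ factors through $C$. So $\U(C)$ acts on $M'$ by automorphisms, and by (\ref{rows}) it acts freely on the nonzero elements. Since $M'$ is finitely generated, it has finitely many maximal cyclic subacts. Apply Proposition~\ref{noethgroup} to $C$, and let $F_P$ be a characteristic subgroup of finite index in $F$ that preserves one of these subacts, say $yS$. The group $G/F_P$ is finitely generated and finite-by-abelian-by-finite, hence abelian-by-finite.

Let $Z$ be the subact of elements of $yS$ that do not generate $yS$, and put $Y=yS/Z$. Then $F_P$ acts freely on the $\mathcal R$-class $yS\setminus Z$, so it embeds in $\Aut(Y)$. As $Y$ has no proper nonzero subact, $Q=\{s\mid Ys=0\}$ is a prime ideal. If $Z\neq0$, then $Q\neq0$ by Lemma~\ref{bounded}, and Lemma~\ref{section} applies to $S/Q$. If $Z=0$, then $yS$ is a minimal nonzero right ideal containing a copy of $M$. So $M$ is minimal, $T$ is a group, and Lemma~\ref{groupcase} applies.
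\end{proof}

\begin{corollary}\label{groups}
Let $S$ be a right Noetherian monoid with zero. If all subgroups of $S$ have Noetherian group algebras over $K$, or are all polycyclic-by-finite, then the same holds for all $G_P$. If the $\mathcal R$-classes of $S$ are finite, then $K_0[S]$ satisfies a polynomial identity.
\end{corollary}
\begin{proof}
The first statement follows by downward induction on $P$. If the $\mathcal R$-classes are finite, then each $F_P$ is finite and each $G_P$ is abelian-by-finite. Now use the first two parts of Theorem~\ref{structure}.
\end{proof}

\section{Noetherian algebras}

A prime ideal $P$ of a right Noetherian monoid $S$ is called {\em nonsingular} over $K$ if, in the notation of Section~\ref{secprime} for $S/P$, we have $B\Lambda=B$ and $\pi$ is injective on $K_0[J]$ for some nonzero ideal $J$ of $S/P$. This plays the role of invertibility of a sandwich matrix. The other primes are {\em singular}.

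\begin{theorem}\label{criterion}
Let $S$ be a monoid with zero and $K$ a field. Then $K_0[S]$ is right Noetherian if and only if the following conditions hold.
\begin{enumerate}
\item[{\rm(a)}] $S$ has acc on right congruences.
\item[{\rm(b)}] $K[H]$ is Noetherian for every subgroup $H$ of $S$.
\item[{\rm(c)}] For each of the finitely many singular primes $P$, the inverse image under $\pi_P$ of every right ideal of $M_{n_P}(K[G_P])$ is finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $A=K_0[S]$. If $A$ is right Noetherian, then (a) and (c) are clear. For an idempotent $e\neq0$ of $S$, the algebra $eAe=K_0[eSe]$ is right Noetherian. So one-sided inverses in $eSe$ are two-sided, and its nonunits form an ideal. Hence $K[\U(eSe)]$ is a homomorphic image of $eAe$, and (b) follows.

The three conditions pass to Rees quotients. For the converse we may therefore assume that $K_0[S/J]$ is right Noetherian for every nonzero ideal $J$. If $IJ=0$ for nonzero ideals $I,J$, then $K_0[I]$ is a finitely generated $K_0[S/J]$-module, and we are done. So let $S$ be prime. By Corollary~\ref{groups}, $B$ is Noetherian. Let $W$ be a right ideal of $A$ and put $\mathfrak b=\pi(W)B$.

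Suppose that $0$ is a singular prime. Then $W'=\pi^{-1}(\mathfrak b)$ is finitely generated. Choose a finitely generated right ideal $W_0\subseteq W$ with $\pi(W_0)B=\mathfrak b$. For $x\in W'$, Proposition~\ref{rep}(4) gives a nonzero ideal $J$ with $xJ\subseteq W_0+\ker\pi$. By Proposition~\ref{rep}(3) we can shrink $J$ so that $xJ\subseteq W_0$. One ideal $J$ serves for all generators of $W'$. So $W'/W_0$ is a finitely generated $K_0[S/J]$-module. Its submodule $W/W_0$ is then finitely generated, and hence so is $W$.

Suppose now that $0$ is nonsingular. Let $J_1\subseteq X$ be a nonzero ideal such that $\pi$ is injective on $K_0[J_1]$. Since $\pi(J_1)B=B$, there is a finitely generated right ideal $W_0\subseteq W\cap K_0[J_1]$ with $\pi(W_0)B=\mathfrak b$. By Theorem~\ref{canc}, $R=M_n(K[C])$ is Noetherian, and $G/F$ is finitely generated abelian-by-finite for a normal subgroup $F\subseteq C$. The group of quotients of a submonoid of such a group is obtained by inverting central elements \cite[Lemma~3.1]{Osearch}. So there is $z\in C$, central modulo $F$, with $gz\in C$ for all $g$ in a finite set of monoid generators of $G$. Then $zR=Rz$ and $B=\bigcup_kRz^{-k}$.

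As $\mathfrak b\cap R$ is a finitely generated right ideal of $R$, we have $(\mathfrak b\cap R)z^p\subseteq\pi(W_0)R$ for some $p$. As $1\in B\Lambda$, we have $Rz^q\subseteq\Lambda\subseteq\pi(A)$ for some $q$. By Proposition~\ref{rep}(4) there is a nonzero ideal $J\subseteq J_1$ with $\pi(J)\subseteq Rz^{p+q}$. Now
$$\pi(W\cap K_0[J])\subseteq\mathfrak b\cap Rz^{p+q}=(\mathfrak b\cap R)z^{p+q}\subseteq\pi(W_0)Rz^q\subseteq\pi(W_0).$$
Hence $W\cap K_0[J]\subseteq W_0$. Since $W/(W\cap K_0[J])$ embeds in $K_0[S/J]$, it follows that $W$ is finitely generated.
\end{proof}

A monoid with zero is {\em $0$-cancellative} if each of $xu=yu\neq0$ and $ux=uy\neq0$ implies $x=y$. Rees quotients of cancellative monoids are examples.

\begin{corollary}
Let $S$ be $0$-cancellative. Then $K_0[S]$ is right Noetherian if and only if $S$ has acc on right congruences and $K[H]$ is Noetherian for every subgroup $H$ of $S$.
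\end{corollary}
\begin{proof}
We show that there are no singular primes. Rees quotients of $S$ are $0$-cancellative, so let $S$ be prime. If $y\in M$ and $yb_i$, $yb_j$ are nonzero, then $yb_iS\cap yb_jS\neq0$. Cancelling $y$ gives $i=j$. So $\pi(x)$ has exactly one nonzero entry for each nonzero $x\in X$. Since $Mb_j\neq0$ for all $j$, we get $B\Lambda=B$. If $x,x'\in X$ are nonzero and $\pi(x)=\pi(x')$, then Proposition~\ref{rep}(3) gives $xu=x'u\neq0$ for some $u$, so $x=x'$. Thus $\pi$ is injective on $K_0[X]$, and $X$ contains a nonzero ideal.
\end{proof}

\section{Finite presentations}\label{secfp}

We work with presentations of monoids with zero. Finite presentability of $S$ in this sense is equivalent to finite presentability as a monoid, and to that of the algebra $K_0[S]$.

A {\em cover} of a finitely generated $S$ is a homomorphism onto $S$ from a finitely presented monoid with zero $\tilde S$. To {\em refine} it is to impose on $\tilde S$ finitely many relations that hold in $S$. For the finitely many elements of $S$ named in an argument we fix lifts to $\tilde S$, denoted by the same letters. If $N$ is a right ideal of $S$ with a given finite generating set, then $\tilde N$ is the right ideal of $\tilde S$ generated by the lifts. An inclusion between finitely generated right ideals of $\tilde S$ can be forced by refinement whenever it holds for their images in $S$.

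\begin{lemma}\label{cover}
Let $S$ be finitely generated and $K_0[S]$ right Noetherian. Let $J$ be an ideal with $S/J$ finitely presented, and let $N'\subseteq N$ be right ideals with $NJ\subseteq N'$. Any cover can be refined so that $\tilde J$ is an ideal, $\tilde N'\subseteq\tilde N$, and the maps $\tilde S/\tilde J\to S/J$ and $\tilde N/\tilde N'\to N/N'$ are bijective. These properties survive further refinement.
\end{lemma}
\begin{proof}
Force $x\tilde J\subseteq\tilde J$ for the generators $x$ of $\tilde S$, and then $\tilde N\tilde J\subseteq\tilde N'\subseteq\tilde N$. The kernel congruence of $\tilde S/\tilde J\to S/J$ is generated by finitely many pairs. Each is represented by two elements of $\tilde S$ whose images in $S$ are equal or both lie in $J$. Impose relations equating them, or placing them in $\tilde J$. The first map is now bijective. So $K_0[\tilde N/\tilde N']$ is a Noetherian $K_0[S/J]$-module, and the kernel congruence of the second map is finitely generated. Treat it in the same way. The last statement is clear.
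\end{proof}

\begin{lemma}\label{bimodule}
Let $R_1,R_2$ be $K$-algebras, with $R_2$ finitely generated, and let $E\to E'$ be a surjection of $(R_1,R_2)$-bimodules. If $E$ is a finitely generated bimodule and $E'$ is a finitely presented left $R_1$-module, then the kernel is a finitely generated bimodule.
\end{lemma}
\begin{proof}
Choose bimodule generators $v_i$ of $E$ whose images generate $E'$ over $R_1$. For each $i$ and each generator $x$ of $R_2$, the kernel contains an element $v_ix-\sum_jr_jv_j$ with $r_j\in R_1$. Modulo the subbimodule generated by these elements, $E$ is finitely generated over $R_1$, and hence so is the kernel.
\end{proof}

\begin{theorem}\label{fp}
Assume that $K_0[S]$ is right Noetherian. Then $S$ is finitely generated, and it is finitely presented if and only if all its maximal subgroups are finitely presented.
\end{theorem}
\begin{proof}
We prove finite generation and the sufficiency of the condition together. By Noetherian induction we may assume that both hold for proper Rees quotients. In particular, $S\setminus J$ lies in a finitely generated submonoid for every nonzero ideal $J$. In each of three cases we first show that $S$ is finitely generated. Then, assuming that its maximal subgroups are finitely presented, we refine a cover until it is injective.

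{\it Case 1: $IJ=0$ for nonzero ideals $I,J$.} Each nonzero element of $I$ is a product of one of finitely many right ideal generators and an element of $S\setminus J$. So $S$ is finitely generated. Apply Lemma~\ref{cover} to the ideal $I$, and then to $J$ with $N=I$ and $N'=0$. The resulting cover is injective.

{\it Case 2: $S$ is prime and $T$ is not a group.} Let $h\in T$ have cofinal powers. It is not a unit, so no element of $T$ lies above all its powers. Hence $\bigcap_kh^kM=0$. Choose a nonzero ideal $J'$ with $MJ'\subseteq hM$, and $v\in aJ'$ with $va\neq0$. Left multiplication by $v$ is injective on $M$, and $v^{k+1}M\subseteq M(J')^k\subseteq h^kM$. So $\bigcap_kv^kM=0$. Choose a nonzero ideal $J\subseteq X$ with $MJ\subseteq vM$. Every nonzero element of $J$ has the form $s_iv^kau$ with $u\in S\setminus J$. Thus $S$ is finitely generated.

Apply Lemma~\ref{cover} to $J$, $N=aS$ and $N'=vaS$, and also force $\tilde J\subseteq\bigcup_is_ia\tilde S$. Let $x,y\in a\tilde S$ have the same image, lying in $v^kM\setminus v^{k+1}M$. If $k=0$, then $x=y$ by the lemma. If $k>0$, then the lemma gives $x=vx'$ and $y=vy'$ with $x',y'\in a\tilde S$. These have the same image, which lies in $v^{k-1}M\setminus v^kM$. So $x=y$ by induction. The sets $s_iM$ meet pairwise in $0$, and each $s_i$ is injective on $M$. It follows that every nonzero element of $S$ has a single preimage in $\tilde S$.

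It remains to treat the preimages of $0$. For $x\in S$ let $\ann(x)=\{u\mid xu=0\}$. We have $xu=0$ if and only if $\pi(x)\pi(u)=0$. So $\ann(x)$ depends only on which columns of $\pi(x)$ vanish, and there are finitely many such right ideals $I$. For each, choose a finite set $D(I)\subseteq\tilde S$ lifting a generating set, with $D(0)=\{0\}$ and $D(S)=\{1\}$. For $w\in S$ and a generator $x$ of $\tilde S$ we have $x\,\ann(wx)\subseteq\ann(w)$. Finitely many relations therefore force all the inclusions
$$xD(\ann(wx))\subseteq D(\ann(w))\tilde S.$$
By induction on length, $wD(\ann(w))=\{0\}$ in $\tilde S$ for every word $w$ in the generators. If $w$ represents $0$ in $S$, this says that $w=0$ in $\tilde S$.

{\it Case 3: $S$ is prime and $T$ is a group.} By Lemma~\ref{groupcase} we may take $a=e$ idempotent and $G=eSe\setminus\{0\}$. The right ideals $bS$, $b\in L$, are minimal. So $J=SeS$ equals $X$, and $Se=\bigcup_ib_iG\cup\{0\}$, where the elements $b_ig$ are distinct. Put $V=K_0[eS]$, and let $W$ be the kernel of the left $K[G]$-module map
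$$V\longrightarrow K[G]^n,\qquad x\mapsto(xb_1,\ldots,xb_n).$$
Then $W=\{x\in V\mid xJ=0\}$ is a right ideal, and hence a finitely presented right $K_0[S/J]$-module. Since $K[G]$ is Noetherian, $V/W$ is a finitely presented left $K[G]$-module. In particular, $V$ is spanned by $GY\cup Y(S\setminus J)$ for a finite set $Y\subseteq eS$. As $G$ is finitely generated, so is $S$.

Apply Lemma~\ref{cover} to $J$, with generators $b_1=e,b_2,\ldots,b_n$. Since $G$ is finitely presented, we may refine further so that $e$ is idempotent in $\tilde S$, the group $G$ lifts isomorphically to a subgroup of $\tilde S$ with identity $e$, and
$$b_ie=b_i,\qquad xb_i\in\bigcup_jb_jG\cup\{0\}$$
for all $i$ and all generators $x$. Then $\tilde Se\to Se$ is bijective. Let $\tilde V=K_0[e\tilde S]$, let $p:\tilde V\to V$ be the natural map, and put $\tilde W=p^{-1}(W)$. Then $\tilde Wb_i=0$ for all $i$, so $\tilde W\tilde J=0$.

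By Lemma~\ref{bimodule} for $\tilde V\to V/W$, the $(K[G],K_0[\tilde S])$-bimodule $\tilde W$ is finitely generated. So it is a finitely generated $(K[G],K_0[S/J])$-bimodule. Apply the lemma again, with the sides interchanged, to $\tilde W\to W$. It follows that $\ker p$ is a finitely generated bimodule. It is spanned by differences of elements of $e\tilde S$ with equal images, so a refinement makes $e\tilde S\to eS$ bijective. Then $\tilde J=\bigcup_ib_ie\tilde S$ maps bijectively to $J$, and the cover is injective.

Conversely, suppose that $S$ is finitely presented, and let $e\neq0$ be an idempotent. By Ru\v{s}kuc's theorem \cite{Rus} and its dual, a maximal subgroup of a finitely presented monoid is finitely presented if its $\mathcal D$-class has finitely many $\mathcal L$-classes or finitely many $\mathcal R$-classes. Put $A=K_0[S]$. Every $\mathcal R$-class in the $\mathcal D$-class of $e$ contains an idempotent $f$ with $fA\cong eA$. If there were infinitely many, acc on right ideals would give two such idempotents with $f'S\subsetneq fS$. The Noetherian module $fA$ would then be isomorphic to a proper direct summand of itself, which is impossible.
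\end{proof}

In particular, a right Noetherian $K[S]$ is finitely presented whenever the subgroups of $S$ are polycyclic-by-finite. More generally, all right Noetherian monoid algebras over $K$ are finitely presented if and only if all Noetherian group algebras over $K$ are.

\section{Maximal orders}

We return to monoids that need not have a zero. If a prime Noetherian ring $A$ is a maximal order in its classical ring of quotients $Q$, then $\{q\in Q\mid qI\subseteq I\}=A$ for every nonzero ideal $I$ of $A$.

\begin{theorem}\label{maxorder}
Let $S$ be a monoid such that $K[S]$ is a prime Noetherian maximal order. Then $S$ is cancellative. Hence it has a group of quotients with normal subgroups $F\subseteq N$ satisfying {\rm(\ref{JO})}.
\end{theorem}
\begin{proof}
Apply Section~\ref{secprime} to the prime monoid $S^0$. Since $A=K[S]$ is prime, $\pi$ is injective by Proposition~\ref{rep}(3). We regard $A$ as a subalgebra of $B$. By Proposition~\ref{rep}(4) there is a nonzero ideal $J$ of $S^0$ such that $I=K_0[J]$ satisfies $e_{11}I\subseteq A$. The right $A$-module map $I\to A$, $x\mapsto e_{11}x$, is left multiplication by some $q\in Q$. Then $IqI\subseteq I$, so $Iq\subseteq A$. For $y\in J$ we have $(yq-ye_{11})J=0$ in $B$. As $JB=B$, it follows that $ye_{11}=yq\in A$.

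Choose nonzero $x\in X$ and $y\in J$. Then $xye_{11}\in K_0[X]$. Since $S^0$ has no zero divisors, each nonzero element of $X$ is a matrix with a single nonzero row, all of whose entries lie in $G$. So the augmentation map $B\to M_n(K)$ sends $K_0[X]$ into the set of matrices with equal columns. But in the image of $xye_{11}$ the first column is nonzero and the others vanish. Hence $n=1$, and $\pi$ embeds $S$ in $G$. Now apply Theorem~\ref{canc}.
\end{proof}

If $\U(S)$ is polycyclic-by-finite, it follows that $SS^{-1}$ is polycyclic-by-finite, which is the standing hypothesis of \cite{GJO,GJO2}. If $\U(S)$ is finite, then $SS^{-1}$ is abelian-by-finite. Combining this with \cite[Theorem~2.4]{GJO}, which gives the equivalence below for submonoids of finitely generated abelian-by-finite groups, we obtain a complete answer in that case. The terminology is that of \cite{GJO}.

\begin{corollary}
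Let $S$ be any monoid with a finite unit group. Then $K[S]$ is a prime Noetherian maximal order if and only if the following conditions hold.
\begin{enumerate}
\item $S$ has a finitely generated group of quotients $G$ with an abelian normal subgroup $N$ of finite index.
\item $G$ is dihedral free and has no nontrivial finite normal subgroup.
\item $S$ is a maximal order in $G$ with acc on right ideals, and $P\cap N$ is $G$-invariant for every minimal prime ideal $P$ of $S$.
\end{enumerate}
\end{corollary}

\section{Examples}

Inside a polycyclic-by-finite group, acc on right ideals suffices for $K[S]$ to be Noetherian. In condition (c) of Theorem~\ref{canc}, however, right congruences cannot be replaced by right ideals.

\begin{example}
Let $S=\langle x,x^{-1},y\rangle$ in the group $G$ defined by the relation $xy=yx^2$. Then $S$ has acc on right ideals and $\U(S)$ is infinite cyclic, but $K[S]$ is not right Noetherian.
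\end{example}
\begin{proof}
The elements of $S$ are the $y^ix^j$ with $i\geq0$ and $j\in{\mathbb Z}$, and its nonempty right ideals are the $y^iS$. The cyclic groups generated by the elements $y^kxy^{-k}$ form a strictly ascending chain in $G=SS^{-1}$. So Theorem~\ref{canc} applies.
\end{proof}

We conclude by showing that condition (c) of Theorem~\ref{criterion} cannot be omitted, nor replaced by any condition on $S$ alone.

\begin{example}
There is a right Noetherian monoid $S$ with zero, all of whose subgroups are cyclic, such that $K_0[S]$ is right Noetherian if and only if ${\rm char}\,K\neq2$.
\end{example}
\begin{proof}
Let $H$ be infinite cyclic, and adjoin an identity to the Rees matrix semigroup $J={\mathcal M}^0(H;3,3;P)$, where
$$P=\left(\begin{array}{ccc}1&1&0\\0&1&1\\1&0&1\end{array}\right).$$
Call the resulting monoid $S$. The algebra $K_0[J]$ is the space $M_3(K[H])$ with the product $\alpha\circ\beta=\alpha P\beta$, and $\det P=2$. If ${\rm char}\,K\neq2$, then $K_0[S]\cong K\times M_3(K[H])$ is Noetherian. In particular $S$ is right Noetherian. If ${\rm char}\,K=2$, then the matrices $\alpha$ with $\alpha P=0$ form an infinite dimensional space, and each of its subspaces is a right ideal of $K_0[S]$.
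\end{proof}

\end{document}
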